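\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assump}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\A}{\bm{A}}
\newcommand{\G}{\bm{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{\sc Cluster-Robust Inference on\\ Partially Observed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard methods of inference for a single network assume that dependence decays with distance in the observed network. This can fail when links are unreported, units are unsampled, or shocks are correlated in a latent space. We prove that cluster-robust inference survives all three problems. Under an overlap condition, every low-conductance partition of the observed giant component yields asymptotically uncorrelated clusters, even if dependence travels through links and units that are never seen. Degrees may be bounded, the partition may be chosen by any algorithm, and the sampling and link formation processes may be dependent and unknown. We also prove a converse. On a broad class of networks with $L$ blocks and missing links, no consistent standard error exists, and the cluster $t$-interval has minimax length. When $L=1$, as for Erd\H{o}s--R\'enyi graphs, no valid interval has length within a constant factor of the standard deviation of the sample mean. The main tool is a uniform bound on sparse cuts in dependent percolation on an arbitrary finite graph.
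\end{abstract}

\section{Introduction}

Researchers who observe one large network have two main ways to account for dependence. They can use a network HAC estimator (Kojevnikov, Marmer and Song, 2021), or they can divide the network into clusters. Leung (2023) shows that the second approach works when the clusters have low conductance, and he suggests HAC as an alternative when such clusters do not exist.

Both theories assume that the observed network is the one that carries the dependence. In applications, surveys reach only part of the population, respondents omit some of their ties, and similar people share shocks whether or not they are linked. These errors can be large. A single missing link may raise a distance from one to order $\log n$, and a fixed fraction of all links may be missing. Clustering appears especially exposed, since an algorithm that minimizes observed conductance will tend to cut the network where links happen to be missing.

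\bigskip\noindent{\bf Contributions.} We show that low observed conductance is nevertheless enough. Our one assumption on the network is overlap: each unit and each potential link has at least some probability of being recorded, given the status of all the others. These probabilities define a weighted latent network. They need not be known or estimable.

Theorem \ref{tcut} shows that clusters of the giant component with few observed links between them are also weakly connected in the latent network. This includes connections through unsampled units. The bound is uniform over all choices of clusters and all distributions satisfying overlap. Theorem \ref{tsuff} concludes that the usual cluster-robust procedures are valid when dependence decays in the latent network. The only change to current practice is that small components must be discarded.

Theorem \ref{topt} shows that the few degrees of freedom of these procedures reflect a limit of the data. With missing links, every valid confidence interval is, in the worst case, at least as long as the cluster $t$-interval. This holds even when dependence has finite range and each true link is recorded with probability close to one. In particular, HAC is not a valid fallback in this setting.

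\bigskip\noindent{\bf Related Literature.} Leung (2023) is the closest work, and we borrow his conductance condition. Bester, Conley and Hansen (2011) and Cao et al.\ (2021) justify clustering when the relevant metric is observed. Conley (1999) allows bounded errors in spatial distances. Leung (2022), Li and Lunde (2026) and Lunde (2026) obtain inference that does not use the network, by resampling or by taking a vanishing fraction of the population. The resulting rates are slower than $n^{-1/2}$, where $n$ is the population size. Kojevnikov and Song (2023) prove impossibility results for large clusters with unknown internal dependence. Theorem \ref{topt} finds a similar obstruction under finite-range dependence on a mostly observed sparse network and gives the exact constant.

Results that compare cuts of a sampled graph with those of the underlying graph require large degree (Karger, 1999; McDiarmid and Skerman, 2021). At bounded degree, \L uczak and McDiarmid (2001) and Bollob\'as, Janson and Riordan (2007) show that the giant components of certain independent-link models are hard to cut. Theorem \ref{tcut} allows any latent geometry and dependent links.

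Our proofs draw on percolation theory, where overlap is called insertion tolerance. Theorem \ref{tcut} is a finite relative of the indistinguishability theorem of Lyons and Schramm (1999), which concerns invariant properties of infinite components. See Cs\'oka, Mester and Pete (2025) for recent quantitative work. We use the sprinkling method of Ajtai, Koml\'os and Szemer\'edi (1982) and the counting of branch points from Burton and Keane (1989). Proposition \ref{pind} adapts an identity of Aizenman, Kesten and Newman (1987), and Lemma \ref{ltouch} plays the role that the two-ghost inequality of Hutchcroft (2020) plays under independence.

Section \ref{ssetup} gives the model, and Section \ref{ssum} explains the results and their practical use. Section \ref{stheory} states the theorems, Section \ref{sex} gives examples, and Section \ref{sconc} concludes. Proofs are in the appendix.

\section{Setup}\label{ssetup}

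The population consists of units $1,\dots,n$. An {\em item} is a unit or an unordered pair of distinct units, and a {\em configuration} is a set of items. A configuration $\zeta$ defines a network $\A(\zeta)$. Its vertices are the units in $\zeta$, and its links are the pairs in $\zeta$ whose two units are both in $\zeta$.

The researcher observes $\A=\A(\omega)$ for a random configuration $\omega$, together with data $W_i$ on its vertices. Thus $i\in\omega$ means that $i$ is sampled, and $\{i,j\}\in\omega$ means that a link would be recorded if both units were sampled. An unobserved random element $U$ represents the latent structure, such as a true network or a set of positions. All objects may depend on $n$.

Let $\F$ be a $\sigma$-field with respect to which $\omega$ and $U$ are measurable. The square-integrable moments $g_i=g(W_i,\theta_0)$ satisfy
\begin{equation}\label{moment}
\E[g_i\mid\F]=0\quad\text{for every sampled } i.
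\end{equation}
Let $\gamma_{ij}$ be the operator norm of $\mathrm{Cov}(g_i,g_j\mid\F)$ for distinct sampled $i,j$, and zero otherwise. Our subject is sampling uncertainty. Condition \eqref{moment} assumes away any bias that incomplete data might cause in the moments themselves.

\subsection{Clusters}

A {\em clustering} $\C=\{\C_\ell\}_{\ell=1}^L$ is a family of disjoint sets of sampled units. It need not cover the sample. Let $\partial S$ be the set of links of $\A$ with exactly one endpoint in $S$. The conductance $\phi(S)$ is $|\partial S|$ divided by the total degree of $S$. Our measure of cluster quality is
\[
\beta(\C)=\frac1n\Big(\sum_{\ell}|\partial\C_\ell|+\#\{\text{components of $\A$ that meet some cluster}\}\Big).
\]
If the clusters all lie in one component, such as the giant, then
\begin{equation}\label{giant}
\beta(\C)\le\delta(\A)\max_\ell\phi(\C_\ell)+n^{-1},\qquad \delta(\A)=n^{-1}\sum_{i,j}A_{ij}.
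\end{equation}
The first term on the right is the one that Leung (2023) requires to vanish.

\subsection{Inference Procedures}

For testing, we take $\theta_0$ to be scalar. Let $\hat\theta_\ell$ be the estimate from cluster $\ell$, and let $\bar\theta$ and $\hat s$ be the sample mean and standard deviation of the $L$ estimates. The {\em $t$-interval} of Ibragimov and M\"uller (2010) is $\bar\theta\pm t_\alpha\hat s/\sqrt L$, where $t_\alpha$ is the $1-\alpha/2$ quantile of Student's law with $L-1$ degrees of freedom.

The {\em sign test} of Canay, Romano and Shaikh (2017) rejects $\theta_0=\theta$ when $|\sum_\ell(\hat\theta_\ell-\theta)|$ exceeds the $\lceil2^L(1-\alpha)\rceil$th smallest of the $2^L$ values $|\sum_\ell\pm(\hat\theta_\ell-\theta)|$.

\section{Summary of Results and Recommendations}\label{ssum}

\subsection{Observed and Latent Cuts}

The main idea is easiest to see with independent links. For fixed sets $S$ and $T$, the number of links between them is an unbiased estimate of its expectation. At bounded degree, this approximation is not uniform over $S$ and $T$. For example, an Erd\H{o}s--R\'enyi graph with mean degree below one can be split nearly in half without cutting a link. The approximation is uniform, however, over sets with small $\beta$.

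\begin{proposition}\label{pind}
Suppose all units are sampled and, given $U$, links are independent with arbitrary probabilities $p_{ij}$. Fix $\eps,\alpha\in(0,1)$, and let $\mu=\sum_{i<j}p_{ij}$ and $\Lambda=2\eps n\log(e/\eps)+\log(2/\alpha)$. With conditional probability at least $1-\alpha$, all disjoint $S,T$ with $\beta(\{S,T\})\le\eps$ satisfy
\[
\Big|\sum_{i\in S}\sum_{j\in T}(p_{ij}-A_{ij})\Big|\le6\sqrt{\mu\Lambda}+2\Lambda .
\]
\end{proposition}

In a sparse network $\mu=O(n)$. An observed cut of size $\eps n$ in the giant can therefore hide a latent cut of order at most $n\sqrt{\eps\log(e/\eps)}$.

\bigskip\noindent{\bf Intuition.} A set with small $\beta$ has a short description: one starting unit in each of its connected pieces, and a list of neighbors at which to stop. There are too few such descriptions for an algorithm to overfit. A union of many small components has no short description, which is why $\beta$ counts components.

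The general case needs a different argument, because links may be dependent and shocks may pass through unsampled units. We hold out a small random fraction of the items. Sets that remain in very large components again have short descriptions, and the held-out items would connect them if they were close in the latent network. The other sets break into components of moderate size, and we show directly that distinct such components are rarely close in the latent network.

\subsection{Practical Recommendations}

\noindent{\bf Conductance.} Cluster the giant component by any algorithm that uses only $\A$, and check that the observed conductance is small. There is no need to impute links or estimate positions. Our guarantees are asymptotic and do not supply a numerical cutoff.

\medskip\noindent{\bf Small components.} Discard them. They have zero conductance, but they may be separated from the giant only because their links went unrecorded. Under \eqref{moment}, discarding them leaves the estimand unchanged.

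\medskip\noindent{\bf Inference procedure.} If low-conductance clusters exist, use the $t$-interval or the sign test. HAC intervals can be shorter, but they rely on further assumptions about the unobserved links.

\section{Asymptotic Theory}\label{stheory}

\begin{assump}[Overlap]\label{aover}
There are $U$-measurable $p_x\in[0,1]$ such that, for every item $x$,
\[
\prob(x\in\omega\mid\omega\setminus\{x\},U)\ge p_x\quad\text{a.s.}
\]
\end{assump}

The $p_x$ are only lower bounds, so nonresponse may be correlated and links may be formed strategically. The assumption acquires content through Assumption \ref{adep} below, which requires the $p_x$ to be nonnegligible along the paths that carry dependence.

For a configuration $\zeta$, let $q_{ij}=1$ if $\{i,j\}\in\zeta$, and $q_{ij}=p_{ij}$ otherwise. For a positive integer $m$, call unit $i$ {\em $m$-regular} if $p_i\ge1/m$ and $\sum_{j\ne i}q_{ij}\le m$. An {\em $m$-route} $\pi$ is a sequence $i_0,\dots,i_s$ of distinct $m$-regular units, sampled or not, with $1\le s\le m$. Its {\em weight} is $q_\zeta(\pi)=\prod_tq_{i_{t-1}i_t}$.

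Let $K_m^\zeta(S,T)$ be the total weight of the $m$-routes from $S$ to $T$, and write $K_m=K_m^\omega$. Then $K_m(i,j)$ measures the proximity of $i$ and $j$ in the latent network.

\begin{theorem}[Uniform Cut Bound]\label{tcut}
For each $m$ there is a constant $C_m$, depending on nothing else, such that under Assumption \ref{aover}, for all $n$ and $\eps\in(0,1)$,
\[
\E\bigg[\max_{\C\colon\beta(\C)\le\eps}\ \frac1n\sum_{\ell\ne\ell'}K_m(\C_\ell,\C_{\ell'})\ \bigg|\ U\bigg]\le\frac{C_m}{\sqrt{\log(1/\eps)}} .
\]
The maximum is over clusterings with any number of clusters.
\end{theorem}

We do not claim that the logarithmic rate is sharp. Any rate suffices for what follows.

\begin{assump}[Latent Weak Dependence]\label{adep}
For every $\delta>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\prob\Big(\frac1n\sum_{i\ne j}\big(\gamma_{ij}-mK_m(i,j)\big)_+>\delta\Big)=0 .
\]
\end{assump}

This says that most of the total covariance is between units that are close in the latent network. Section \ref{sex} derives it from familiar conditions.

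\begin{assump}[Conductance]\label{acond}
The clustering $\C$ is $\F$-measurable, and $\beta(\C)\to0$ in probability.
\end{assump}

\begin{assump}[Normality]\label{aclt}
The number of clusters $L\ge2$ is fixed, and $\sqrt n(\hat\theta_\ell-\theta_0)=Z_\ell+o_p(1)$, where $Z_\ell=b_\ell'n^{-1/2}\sum_{i\in\C_\ell}g_i$ for some $\F$-measurable $b_\ell=O_p(1)$. The diagonal entries of $\Omega=\mathrm{Var}(Z\mid\F)$ and their reciprocals are $O_p(1)$. For every $t\in\mathbb R^L$, $\E[e^{\mathrm it'Z}\mid\F]-e^{-t'\Omega t/2}\to0$ in probability.
\end{assump}

Assumption \ref{aclt} is the usual linearization and central limit theorem, with no restriction on the correlation between clusters. Since the clusters are fixed given $\F$, it can be checked by applying existing limit theorems, such as that of Kojevnikov et al.\ (2021), to the latent structure. Those theorems do not require the structure to be observed.

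\begin{theorem}[Sufficiency]\label{tsuff}
Under Assumptions \ref{aover}--\ref{acond}, whether or not $L$ is bounded,
\[
\frac1n\sum_{\ell\ne\ell'}\sum_{i\in\C_\ell}\sum_{j\in\C_{\ell'}}\gamma_{ij}\to0\quad\text{in probability.}
\]
If Assumption \ref{aclt} also holds, the sign test has asymptotic null rejection probability at most $\alpha$, and for $\alpha\le0.083$ the $t$-interval has asymptotic coverage at least $1-\alpha$.
\end{theorem}

For the converse, fix $L\ge1$ and divide the population into $L$ known blocks of size $n_0=n/L$. All units are sampled. Let $\A$ be any random network with $O(n)$ expected links such that, for some $c>0$,
\begin{equation}\label{blocks}
\prob(A_{ij}=1\mid\text{all other links})\ge c/n_0\quad\text{whenever $i,j$ share a block.}
\end{equation}
For $\alpha\in(0,1)$, define $\kappa_1=\infty$ and $\kappa_L=2t_\alpha\E[(\chi^2_{L-1}/(L-1))^{1/2}]$ for $L\ge2$.

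\begin{theorem}[Optimality]\label{topt}
There is a family of sequences of models, indexed by $(h,\sigma)\in\mathbb R\times[1,\infty)$, with the following properties.
\begin{enumerate}
\item[(a)] In each, $\A$ has the given law and is a subnetwork of a true network $U=\G$ with $O(n)$ expected links. Assumptions \ref{aover} and \ref{adep} hold with $p_i=1$, $p_{ij}=G_{ij}\,c/(c+2)$ and $g_i=W_i-\theta_0$. Outcomes are binary. Given $\F$, outcomes on sets at $\G$-distance at least $r$ are independent, where $r$ depends only on $\sigma$. The sample mean is asymptotically normal with standard deviation $(1+o(1))\tau_n$, where $\tau_n=\sigma/(2\sqrt n)$.
\item[(b)] Any confidence set $I$ for $\theta_0$ that is based on $(\A,W)$, possibly randomized, and has asymptotic coverage at least $1-\alpha$ in each model satisfies
\begin{equation}\label{length}
\sup_{h,\sigma}\ \lim_{M\to\infty}\limsup_{n\to\infty}\E\min\{|I|/\tau_n,M\}\ge\kappa_L ,
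\end{equation}
where $|I|$ is Lebesgue measure.
\item[(c)] For $L\ge2$, the $t$-interval on the block means has limiting coverage $1-\alpha$ in each model and attains equality in \eqref{length}.
\end{enumerate}
\end{theorem}

If each block is connected and $o(n)$ links run between blocks, the interval in (c) is also covered by Theorem \ref{tsuff}. An example is a network whose blocks are rings with random shortcuts. Theorem \ref{topt} has three further consequences.

First, Jensen's inequality shows that $\kappa_L$ is strictly larger than twice the normal critical value. At the 5 percent level, $\kappa_5\approx5.22$ and $\kappa_8\approx4.56$, against $3.92$. Hence no standard error, HAC or otherwise, is consistent over the family.

Second, the case $L=1$ includes sparse Erd\H{o}s--R\'enyi graphs and all sparse block models with link probabilities at least $c/n$. Since $\alpha$ is arbitrary, any procedure for which the left side of \eqref{length} is finite has worst-case asymptotic coverage zero on these networks.

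Third, the count of components in $\beta$ cannot be dropped. Take an Erd\H{o}s--R\'enyi graph with constant mean degree above one, and use the giant and the pooled small components as two clusters. Both have size of order $n$ and zero conductance. Covariances in our construction are nonnegative, so each cluster mean has standard deviation at most a fixed multiple of $\tau_n$. The previous paragraph therefore applies to the resulting $t$-interval.

\section{Models of Partial Observation}\label{sex}

Appendix \ref{sver} verifies Assumption \ref{adep} in the following examples.

\begin{example}[Missing links and units]\label{emiss}
Let $\G$ be a fixed true network with $O(n)$ links, and suppose every pair in $\omega$ is a link of $\G$. Each unit and each true link has conditional probability at least $\underline p>0$ of being in $\omega$. Suppose $\gamma_{ij}\le\psi_n(s)$ for units at $\G$-distance $s$, with $\psi_n(\infty)=0$, and that for some $\nu>0$,
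\begin{equation}\label{decay}
\sum_{s\ge1}s\,M_n(s,2(1+\nu))^{1/(1+\nu)}\psi_n(s)=O(1).
\end{equation}
Here $M_n(s,k)$ is the average $k$th power of the size of an $s$-neighborhood in $\G$. Condition \eqref{decay} is the decay condition of Leung (2023), imposed on the unobserved network. His setting is the case $\underline p=1$.
\end{example}

\begin{example}[Latent homophily]\label{ehom}
All units are sampled, and $U$ determines unobserved distances $\rho_{ij}$ in an arbitrary metric space. Suppose Assumption \ref{aover} holds with $p_{ij}=f(\rho_{ij})$ for a fixed positive nonincreasing $f$, and $\gamma_{ij}\le\psi(\rho_{ij})$ for a fixed bounded $\psi$. Let $n_i(R)$ count the units within distance $R$ of $i$. We require that $\A$ have $O(n)$ expected links, that $\E\sum_in_i(R)^2=O(n)$ for each $R$, and that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\ \frac1n\E\sum_{i\ne j}\psi(\rho_{ij})\mathbf 1\{\rho_{ij}>R\}=0 .
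\]
Overlap holds, for instance, if
\[
\prob(\A=a\mid U)\propto\exp\Big\{\sum_{i<j}a_{ij}(\alpha_i+\alpha_j-\rho_{ij})+\Phi(a)\Big\},
\]
where the $\alpha_i$ are bounded and adding a link lowers $\Phi$ by at most a constant. With $\Phi=0$ this is the logistic random connections model. Other choices allow strategic motives such as a taste for triangles.
\end{example}

Overlap can fail when a survey caps the number of friends that a respondent may name, since a binding cap rules out a further link. Our results do not cover dependence along links excluded in this way.

\section{Conclusion}\label{sconc}

Under overlap, low conductance in the observed giant component certifies that clusters are nearly uncorrelated even when the network carrying the dependence is hidden. Cluster-robust inference is therefore valid with missing links, unsampled units and latent homophily. In the block models of Theorem \ref{topt}, the variance cannot be consistently estimated, and no procedure improves on the worst-case length of the cluster $t$-interval. The best rate in Theorem \ref{tcut} and the treatment of binding degree caps remain open.

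\appendix
\section{Appendix}

\subsection{Proofs}

Through the proof of Theorem \ref{tcut}, we condition on $U$, and $C$ denotes constants that depend only on $m$. We write $\zeta\pm x$ for $\zeta$ with item $x$ added or removed. We use the fact that a set of size at most $n$ has at most $(e/\eps)^{\eps n}$ subsets of size at most $\eps n$.

\begin{proof}[Proof of Proposition \ref{pind}]
For a set of units $V$, let $D(V)$ be the sum of $A_{ij}-p_{ij}$ over the pairs disjoint from $V$. A {\em code} consists of a set of roots and a disjoint set of blocked units, each of size at most $\eps n$. Its output is the set of units reachable from the roots without visiting a blocked unit.

For a fixed code, the event that the output equals $V$ depends only on the pairs that meet $V$. Given this event, $D(V)$ is a sum of independent centered variables bounded by one, with total variance at most $\mu$. By Bernstein's inequality, $|D(V)|\le\sqrt{2\mu\Lambda}+\Lambda/3$ except with probability $2e^{-\Lambda}$. There are at most $(e/\eps)^{2\eps n}$ codes, so with probability at least $1-\alpha$ this bound holds for every output.

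If $\beta(\{S,T\})\le\eps$, each of $\emptyset$, $S$, $T$ and $S\cup T$ is an output. Indeed, we may block the outside neighbors of the set and put a root in each of its connected pieces. There are at most $\eps n$ pieces, because deleting a link adds at most one component. The result now follows from
\[
\sum_{i\in S}\sum_{j\in T}(A_{ij}-p_{ij})=D(\emptyset)-D(S)-D(T)+D(S\cup T).\qedhere
\]
\end{proof}

Theorem \ref{tcut} requires two lemmas. Fix an integer $k\ge9$, and call a set {\em big} if it contains at least $k$ units. For a unit $u\in\zeta$, let $\Gamma_\zeta(u)$ be the set of units in its component of $\A(\zeta)$, and define
\[
w_\zeta(u)=\sum_{z\in\zeta\setminus\{u\}}\frac{\mathbf 1\{\Gamma_{\zeta-z}(u)\ne\Gamma_\zeta(u)\}}{|\Gamma_{\zeta-z}(u)|}.
\]
An item $x\notin\zeta$ is {\em pivotal at $u$} in $\zeta$ if
\begin{enumerate}
\item[(i)] $x$ is a pair containing $u$, or $x$ is a unit with $\{u,x\}\in\zeta$; and
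\item[(ii)] $\Gamma_\zeta(u)$ is big, and adding $x$ merges it with another big component.
\end{enumerate}
The first lemma says that $w$ is bounded on average but large next to most items whose removal separates two big sets.

\begin{lemma}\label{ldet}
For every configuration $\zeta$ and $\lambda>0$:
\begin{enumerate}
\item[(a)] $\sum_uw_\zeta(u)\le4n$.
\item[(b)] Let $\mathcal Z(\zeta)$ be the set of $z\in\zeta$ that are pivotal in $\zeta-z$ at some $u$ with $w_{\zeta-z}(u)\le\lambda$. Then $|\mathcal Z(\zeta)|\le Cn(\lambda/\log k+k^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $z$, the terms sum over $u$ to the number of pieces left from the component that deleting $z$ changes. A pair contributes two if it is a bridge and zero otherwise, and there are at most $n$ bridges. A unit contributes at most its degree in a fixed spanning forest, and these degrees sum to at most $2n$.

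(b) {\em Nested sets.} Subdivide each link of $\A(\zeta)$, so that units and links both become vertices. Deleting items from $\zeta$ affects connections between the remaining units exactly as deleting these vertices does. We work in the subdivided graph, with $|\cdot|$ counting only units. Choose a root unit in each component.

For $z\in\mathcal Z=\mathcal Z(\zeta)$, fix a unit $u_z$ as in the statement. It is within distance two of $z$. Deleting $z$ splits its component into parts, at least two of them big, with $u_z$ in a big one. Let $D_z$ be the part containing $u_z$ if that part does not contain the root. Otherwise let $D_z$ be another big part. In both cases $D_z$ is big, it excludes the root, and its only outside neighbor is $z$. The rest of the component is connected.

Let $z\ne z'$ be in $\mathcal Z$. If $z'\in D_z$, the rest of the component remains connected to the root after $z'$ is deleted, so $D_{z'}\subset D_z$. If $z'\notin D_z$ and $z\notin D_{z'}$, the connected set $D_z\cup\{z\}$ avoids $z'$ and is not contained in $D_{z'}$, so $D_z\cap D_{z'}=\emptyset$. Declaring $z'$ a descendant of $z$ when $z'\in D_z$ thus makes $\mathcal Z$ a rooted forest. Its leaves have disjoint big sets, so there are at most $n/k$ leaves.

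Partition the forest into {\em chains}, the maximal descending paths in which every element but the last has exactly one child. Each chain ends at a leaf or a branch point, so there are at most $2n/k$ chains. The sets $D_z\setminus D_{z'}$, for consecutive elements $z,z'$ of any chain, are pairwise disjoint.

{\em A lower bound on $w$.} Let $r=\lceil\sqrt k\rceil$. Consider a chain $z_0,\dots,z_t$ with sets $D_0\supset\dots\supset D_t$, and call $z_j$ {\em interior} if $r\le j\le t-r$. At most $4rn/k\le8n/\sqrt k$ elements of $\mathcal Z$ are not interior.

Let $z=z_j$ be interior and $u=u_z$. A path from $z_j$ into $D_{j+2}$ must first pass through $z_{j+1}$ and $z_{j+2}$. A path from $z_j$ out of $D_{j-3}$ must first pass through $z_{j-1}$ and $z_{j-2}$. Since $u$ is within distance two of $z_j$, we have $u\in D_{j-3}\setminus D_{j+2}$. Now fix $3\le i\le r$ and consider $\zeta-z_j$.
\begin{itemize}
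\item If $u\in D_j$, deleting $z_{j+i}$ separates $u$ from $D_{j+i}$ and confines it to $D_j\setminus D_{j+i}$.
\item Otherwise $u$ is connected to the root. Deleting $z_{j-i}$ separates it from the root and confines it to $D_{j-i}\setminus D_j$.
\end{itemize}
Setting $X_{z,i}=|D_{j-i}\setminus D_{j+i}|$, we get $\lambda\ge w_{\zeta-z}(u)\ge\sum_{i=3}^r1/X_{z,i}$.

{\em Counting.} Let $H=\sum_{i=3}^r1/i$, so that $H\ge(\log k)/C$. By the Cauchy--Schwarz inequality, every interior $z$ satisfies $H^2\le\lambda\sum_{i=3}^rX_{z,i}/i^2$. Each $X_{z,i}$ counts the units in $2i$ consecutive sets from the disjoint family above, so $\sum_zX_{z,i}\le2in$. Summing over interior $z$ shows that there are at most $2n\lambda/H$ of them.
\end{proof}

\begin{lemma}\label{ltouch}
Let $\xi$ be a random configuration such that
\begin{equation}\label{insert}
\prob(\xi=\zeta+x)\ge\tfrac12p_x\,\prob(\xi=\zeta)\quad\text{for all $\zeta$ and }x\notin\zeta.
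\end{equation}
Let $\Xi(\xi)$ be the total weight of the $m$-routes of $\xi$ whose two ends lie in distinct big components of $\A(\xi)$. Then $\E\,\Xi(\xi)\le Cn/\sqrt{\log k}$.
\end{lemma}

\begin{proof}
Let $\pi$ be a route counted in $\Xi(\zeta)$. Add its missing units and pairs to $\zeta$ one at a time, in their order along $\pi$. Let $x$ be the first item whose addition connects the two ends, and let $\zeta'$ be the configuration just before $x$ is added. Then $\pi$ is an $(m+2)$-route of $\zeta'$, and $x$ is pivotal in $\zeta'$ at the last unit of $\pi$ preceding $x$.

Each added pair $e$ has its factor in the weight raised from $p_e$ to one, and each added unit $i$ has $p_i\ge1/m$. Repeated use of \eqref{insert} gives
\[
\prob(\xi=\zeta)\,q_\zeta(\pi)\le C\,\prob(\xi=\zeta')\,q_{\zeta'}(\pi).
\]
Given $\zeta'$ and $\pi$, there are at most $2^{2m+1}$ possibilities for $\zeta$. By regularity, the $(m+2)$-routes through an absent item $x$ have total weight at most $Cp_x$. Therefore
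\[
\E\,\Xi(\xi)\le C\,\E\sum_xp_x\mathbf 1\{x\text{ is pivotal in $\xi$ at some $(m+2)$-regular unit }u\}.
\]
We split the sum according to whether $w_\xi(u)>\lambda$. By Lemma \ref{ldet}(a), at most $4n/\lambda$ units have $w_\xi(u)>\lambda$. For an $(m+2)$-regular $u$, the absent items satisfying (i) have $\sum_xp_x\le\sum_jq_{uj}\le m+2$. These units thus contribute at most $Cn/\lambda$. By \eqref{insert}, the terms with $w_\xi(u)\le\lambda$ have expected sum at most $2\E|\mathcal Z(\xi)|$. Apply Lemma \ref{ldet}(b) with $\lambda=\sqrt{\log k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcut}]
The $m$-routes starting at any unit have total weight at most $\sum_{s=1}^m m^s$, so we may assume that $\eps$ is below a constant depending on $m$. We may also assume $\eps n\ge1$, since otherwise all admissible clusters are empty. Set
\[
\eta=\eps^{1/(16m+8)}\le\tfrac12,\qquad k=\lceil\eta^{-1/2}\rceil\ge9 .
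\]
Call a component {\em huge} if it has at least $\eps^{-1/2}$ units.

{\em Step 1: reduction to two sets.} Take a maximizing clustering. Assigning its clusters at random to two groups shows that there are disjoint unions of clusters $S,T$ with $K_m(S,T)\ge\frac14\sum_{\ell\ne\ell'}K_m(\C_\ell,\C_{\ell'})$. Choose them as functions of $\omega$. Let $F=\bigcup_\ell\partial\C_\ell$. Then $|F|\le\eps n$, and $S\cup T$ is a union of at most $\eps n$ components of $\A-F$.

{\em Step 2: thinning.} Obtain $\xi$ by deleting each item of $\omega$ independently with probability $\eta$. Every $m$-route of $\omega$ is an $m$-route of $\xi$, and it keeps its weight with probability at least $2^{-m}$. It therefore suffices to bound $\E K_m^\xi(S,T)$.

Given $\omega\setminus\{x\}$, the set $\xi\setminus\{x\}$ is independent of the status of $x$ in $\omega$ and $\xi$. Assumption \ref{aover} thus gives $\prob(x\in\xi\mid\xi\setminus\{x\})\ge(1-\eta)p_x$, which implies \eqref{insert}. It also gives
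\begin{equation}\label{held}
\prob(x\in\omega\mid\omega\setminus\{x\},\xi)\ge\eta p_x .
\end{equation}

{\em Step 3: components that are not huge.} Call a unit of $S\cup T$ {\em exceptional} if it is not in a big component of $\A(\xi)$, or if its component is not huge and contains a link of $F$. At most $\sqrt\eps\,n$ units are of the second kind. For the first kind, at most $\eps kn$ units of $S\cup T$ lie in components of $\A-F$ that are not big. Every other unit of $S\cup T$ lies in a subtree of $\A$ with $k$ units, which survives the thinning with probability at least $1-2k\eta$. The expected number of exceptional units is thus at most $C\sqrt\eta\,n$.

Let $S'$ and $T'$ be the parts of $S$ and $T$ in huge components of $\A(\xi)$. Suppose $i\in S$ and $j\in T$ are not exceptional and one of them is not in a huge component. That component has no link of $F$, so it lies within one cluster. Hence $i$ and $j$ are in distinct big components. By Lemma \ref{ltouch},
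\begin{equation}\label{split}
\E K_m^\xi(S,T)\le C\sqrt\eta\,n+\frac{Cn}{\sqrt{\log k}}+\E K_m^\xi(S',T').
\end{equation}

{\em Step 4: huge components.} As a function of $\xi$, choose a rooted spanning tree of each huge component. A subset of these components is determined by the roots it contains and the tree links it cuts. Let $\mathcal S$ be the family of subsets that cut at most $\eps n$ tree links. It depends only on $\xi$, it contains $S'$ and $T'$, and
\[
\log|\mathcal S|\le\sqrt\eps\,n+\eps n\log(e/\eps)\le C\sqrt\eps\,n .
\]

By \eqref{held}, we can construct $\chi\subseteq\omega$ that, given $\xi$, contains each item $x$ independently with probability $\eta p_x$. To do so, reveal the items of $\omega$ in order. If $x$ is present, put it in $\chi$ with probability $\eta p_x$ divided by its conditional probability of being present.

Call an $m$-route of $\xi$ {\em complete} if all its units and consecutive pairs are in $\xi\cup\chi$. Let $N_v$ count the complete routes through unit $v$. We claim that
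\begin{equation}\label{second}
\E[N_v^2\mid\xi]\le C .
\end{equation}
The union of two routes through $v$ has a spanning tree that contains $v$ and has at most $2m$ pairs. The probability that both routes are complete is at most the product of the $q_{ij}$ over this tree. By regularity, these products sum to at most $C$ over all such trees, and each tree arises from at most $C$ pairs of routes. This proves \eqref{second}.

For $V,V'\in\mathcal S$, let $X(V,V')$ count the complete routes from $V$ to $V'$, and let $\mu(V,V')=\E[X(V,V')\mid\xi]$. Then
\[
\mu(V,V')\ge\eta^m(\eta/m)^{m+1}K_m^\xi(V,V')=\eps^{1/8}m^{-(m+1)}K_m^\xi(V,V').
\]
Janson's (1990) inequality concerns a sum $X$ of indicators that given sets are contained in a random set with independent elements. It states that $\prob(X\le\E X-t)\le\exp(-t^2/(2\Delta))$, where $\Delta$ sums the probability that both sets are contained over all ordered pairs of intersecting sets, including the diagonal. We apply it given $\xi$. Routes already contained in $\xi$ cancel from $\mu-X$. Routes sharing an item share a unit, so $\Delta\le Cn$ by \eqref{second}. A union bound and integration over $t$ give
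\[
\E\max_{V,V'\in\mathcal S}\big(\mu(V,V')-X(V,V')\big)_+\le C\,\E\sqrt{n(1+\log|\mathcal S|)}\le C\eps^{1/4}n .
\]

A complete route from $S'$ to $T'$ is a path of $\A$ that leaves $S$, so it visits one of the at most $2\eps n$ endpoints of links in $F$. By the Cauchy--Schwarz inequality and \eqref{second},
\[
\E X(S',T')\le\Big(2\eps n\,\E\sum_vN_v^2\Big)^{1/2}\le C\sqrt\eps\,n .
\]
The last three displays imply $\E K_m^\xi(S',T')\le C\eps^{1/8}n$. Substitute this into \eqref{split} and use $\log k\ge\log(1/\eps)/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsuff}]
Let $R_m$ be the average inside the probability in Assumption \ref{adep}. The sum in the theorem is at most $R_m+mn^{-1}\sum_{\ell\ne\ell'}K_m(\C_\ell,\C_{\ell'})$. By Theorem \ref{tcut} and Markov's inequality, it exceeds $2\delta$ with probability at most
\[
\prob(R_m>\delta)+\prob(\beta(\C)>\eps)+\frac{mC_m}{\delta\sqrt{\log(1/\eps)}} .
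\]
Let $n\to\infty$, then $\eps\to0$, then $m\to\infty$.

Under Assumption \ref{aclt}, the off-diagonal entries of $\Omega$ therefore vanish in probability. Every subsequence has a further subsequence along which $\Omega$ converges in law to a diagonal matrix with almost surely positive diagonal. By convergence of characteristic functions, $(\sqrt n(\hat\theta_\ell-\theta_0))_\ell$ converges along it to a mixture of vectors of independent centered normals.

The rejection regions of both procedures have boundaries of probability zero under this limit. The limit is invariant to sign changes, so the sign test rejects with probability at most $\alpha$. For independent centered normals with arbitrary variances, the two-sided $t$-test rejects with probability at most $\alpha$ when $\alpha\le0.083$ (Bakirov and Sz\'ekely, 2006; Ibragimov and M\"uller, 2010, Theorem 1). Apply this conditionally on the limiting variances.
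\end{proof}

\begin{proof}[Proof of Theorem \ref{topt}]
{\em Step 1: the true network.} Independently of $\A$, draw a network $\bm B$ that links each pair within a block independently with probability $2/n_0$. Let $\G=\A\cup\bm B$. A link of $\G$ between blocks is always observed. For a link $e$ of $\G$ within a block, let $x\ge c/n_0$ be the probability in \eqref{blocks}. By Bayes' rule, the probability that $e\in\A$ given $\G$ and the rest of $\A$ is
\[
\frac{x}{x+(1-x)2/n_0}\ge\frac c{c+2}.
\]

{\em Step 2: the outcomes.} By Ajtai, Koml\'os and Szemer\'edi (1981), there is $a\in(0,1/2]$ such that, with probability tending to one, each block contains a $\bm B$-path with at least $an_0$ units. Choose an integer $r\ge2$ with $\sigma^2-1\le a(r-1)$, and let $J=\lfloor n_0(\sigma^2-1)/(r(r-1))\rfloor$, so that $rJ\le an_0$.

In each block, select uniformly a $\bm B$-path with $rJ$ units and cut it into $J$ groups of $r$ consecutive units. Every other unit forms its own group. If some block has no such path, make all groups singletons. Give the members of each group a common Bernoulli outcome with mean $\theta_0=1/2+h/(2\sqrt{n_0})$, independently across groups. Let $\F$ be generated by $\A$, $\bm B$ and the groups.

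Sets at $\G$-distance at least $r$ share no group and are conditionally independent. For large $m$, a term in Assumption \ref{adep} is nonzero only for a pair in a group that contains a unit of $\G$-degree above $m$. The expected number of such pairs is $O(r^2n/m)$, so the assumption holds.

{\em Step 3: the limit experiment.} Condition on the existence of the paths, which changes the law by $o(1)$ in total variation. The block sums $N_\ell$ are independent, each distributed as a sum of independent variables $r\,\mathrm{Bin}(J,\theta_0)+\mathrm{Bin}(n_0-rJ,\theta_0)$. By symmetry, given these sums the outcome vector is uniform over the binary vectors with those sums and is independent of $\A$.

Let $Y_\ell=2(N_\ell+V_\ell-n_0/2)/\sqrt{n_0}$, where the $V_\ell$ are independent and uniform on $(-1/2,1/2)$. The central limit theorem gives $Y\Rightarrow N(h\mathbf 1,\sigma^2I_L)$. This completes (a) and proves (c).

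The convergence also holds in total variation. Each block has at least $n_0/2$ singletons, so the characteristic function of $N_\ell$ is bounded in modulus by $e^{-c'n_0t^2}$ on $[-\pi,\pi]$ for some $c'>0$. Fourier inversion and dominated convergence give pointwise convergence of the density of $Y_\ell$, and Scheff\'e's lemma applies. Up to $o(1)$ in total variation, the data are thus generated from $Y\sim N(h\mathbf 1,\sigma^2I_L)$ by a randomization that does not depend on $(h,\sigma)$.

{\em Step 4: the lower bound.} We use the classical invariant-prior argument (Kiefer, 1957). Let $\kappa$ be the left side of \eqref{length}, and suppose it is finite. Fix $\lambda,M>0$ and $R>1$. Put $I'=2\sqrt{n_0}(I-1/2)$, so that $|I|/\tau_n=\sqrt L|I'|/\sigma$, and replace $I'$ by the empty set whenever $\sqrt L|I'|>MR$. For $\sigma\le R$, Markov's inequality gives
\begin{equation}\label{gain}
\liminf_{n\to\infty}\E\big[\mathbf 1\{h\in I'\}-\lambda\sqrt L|I'|/\sigma\big]\ge1-\alpha-\kappa/M-\lambda\kappa .
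\end{equation}
The integrand is bounded, so by Step 3 we may take $Y=h\mathbf 1+\sigma Z$ with $Z$ standard normal.

Draw $h$ uniformly from $[-R^2,R^2]$ and, independently, $\log\sigma$ uniformly from $[0,\log R]$. Let $f(y,u)$ be the joint density of $(Y,h)$, and let $\tilde f(y)$ be the density of $Y$ times $\E[\sigma^{-1}\mid Y=y]$. For any confidence set, the prior average of the expectation in \eqref{gain} is at most
\[
\iint\big(f(y,u)-\lambda\sqrt L\tilde f(y)\big)_+du\,dy=\E(1-\lambda Q_R)_+,\qquad Q_R=\frac{\sqrt L\tilde f(Y)}{f(Y,h)} .
\]
Write $\varphi_s$ for the $N(0,s^2I_L)$ density. A change of variables gives
\[
Q_R=\sqrt L\ \frac{\int_{1/\sigma}^{R/\sigma}\int_{(-R^2-h)/\sigma}^{(R^2-h)/\sigma}\varphi_s(Z-u\mathbf 1)\,du\,s^{-2}ds}{\int_{1/\sigma}^{R/\sigma}\varphi_s(Z)\,s^{-1}ds}.
\]
As $R\to\infty$, the ranges of integration tend in probability to $(0,\infty)$ and $\mathbb R$. Evaluating the limiting integrals shows that $Q_R$ converges in probability to
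\[
Q=\sqrt{2\pi}\,\big(\|Z\|/\|Z-\bar Z\mathbf 1\|\big)^L .
\]
Apply Fatou's lemma to \eqref{gain}, and let $M\to\infty$ and then $R\to\infty$. We obtain
\[
1-\alpha-\lambda\kappa\le\E(1-\lambda Q)_+\quad\text{for every }\lambda>0 .
\]
If $L=1$, then $Q=\infty$, and small $\lambda$ gives a contradiction.

If $L\ge2$, then $Q=\sqrt{2\pi}f_T(0)/f_T(T)$, where $T$ is the $t$-statistic of $Z$ and $f_T$ is its density. Choose $\lambda$ so that $\lambda Q=1$ at $|T|=t_\alpha$. The right side then equals $1-\alpha-2\lambda t_\alpha\sqrt{2\pi}f_T(0)$. Since $\sqrt{2\pi}f_T(0)=\E[(\chi^2_{L-1}/(L-1))^{1/2}]$, it follows that $\kappa\ge\kappa_L$.
\end{proof}

\subsection{Verifying Latent Weak Dependence}\label{sver}

In Example \ref{emiss}, take $p_i=\underline p$ and $p_{ij}=\underline p\,G_{ij}$. For $m\ge1/\underline p$, every unit of $\G$-degree at most $m$ is regular, so the irregular units are a fraction $O(1/m)$ of the population. Fix $s_0$. By \eqref{decay}, $\psi_n$ is uniformly bounded, and pairs at distance above $s_0$ contribute $O(1/s_0)$ to the average in Assumption \ref{adep}.

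A pair at distance $s\le s_0$ joined by a shortest path of regular units has $mK_m(i,j)\ge m\underline p^{\,s_0}$ once $m\ge s_0$, so it contributes nothing for large $m$. Any other pair at distance $s$ lies in the $s$-neighborhood of an irregular unit. By H\"older's inequality, the number of these pairs is at most
\[
n\,M_n(s,2(1+\nu))^{1/(1+\nu)}\,O\big(m^{-\nu/(1+\nu)}\big).
\]
By \eqref{decay}, they contribute $O(m^{-\nu/(1+\nu)})$ in total. Let $m\to\infty$ and then $s_0\to\infty$.

In Example \ref{ehom}, take $p_i=1$. Overlap gives $\E\sum_{i\ne j}q_{ij}\le2\E\sum_{i\ne j}A_{ij}=O(n)$, so the expected number of irregular units is $O(n/m)$. Fix $R$. Two regular units within distance $R$ have $mK_m(i,j)\ge mf(R)$ and contribute nothing for large $m$. By the Cauchy--Schwarz inequality, the expected number of pairs within distance $R$ that include an irregular unit is $O(n/\sqrt m)$. The remaining pairs are controlled by the tail condition on $\psi$. Let $m\to\infty$ and then $R\to\infty$.

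\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aizenman, M., H. Kesten and C. Newman (1987). Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. {\em Comm. Math. Phys.} 111.

Ajtai, M., J. Koml\'os and E. Szemer\'edi (1981). The longest path in a random graph. {\em Combinatorica} 1.

Ajtai, M., J. Koml\'os and E. Szemer\'edi (1982). Largest random component of a $k$-cube. {\em Combinatorica} 2.

Bakirov, N. and G. Sz\'ekely (2006). Student's $t$-test for Gaussian scale mixtures. {\em J. Math. Sci.} 139.

Bester, C. A., T. Conley and C. Hansen (2011). Inference with dependent data using cluster covariance estimators. {\em J. Econometrics} 165.

Bollob\'as, B., S. Janson and O. Riordan (2007). The phase transition in inhomogeneous random graphs. {\em Random Structures Algorithms} 31.

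Burton, R. and M. Keane (1989). Density and uniqueness in percolation. {\em Comm. Math. Phys.} 121.

Canay, I., J. Romano and A. Shaikh (2017). Randomization tests under an approximate symmetry assumption. {\em Econometrica} 85.

Cao, J., C. Hansen, D. Kozbur and L. Villacorta (2021). Inference for dependent data with learned clusters. arXiv:2107.14677.

Conley, T. (1999). GMM estimation with cross sectional dependence. {\em J. Econometrics} 92.

Cs\'oka, E., P. Mester and G. Pete (2025). Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations. arXiv:2512.07740.

Hutchcroft, T. (2020). Locality of the critical probability for transitive graphs of exponential growth. {\em Ann. Probab.} 48.

Ibragimov, R. and U. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. {\em J. Bus. Econom. Statist.} 28.

Janson, S. (1990). Poisson approximation for large deviations. {\em Random Structures Algorithms} 1.

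Karger, D. (1999). Random sampling in cut, flow, and network design problems. {\em Math. Oper. Res.} 24.

Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. {\em Ann. Math. Statist.} 28.

Kojevnikov, D., V. Marmer and K. Song (2021). Limit theorems for network dependent random variables. {\em J. Econometrics} 222.

Kojevnikov, D. and K. Song (2023). Some impossibility results for inference with cluster dependence with large clusters. {\em J. Econometrics} 237.

Leung, M. (2022). Dependence-robust inference using resampled statistics. {\em J. Appl. Econometrics} 37.

Leung, M. (2023). Network cluster-robust inference. {\em Econometrica} 91. arXiv:2103.01470.

Li, W. and R. Lunde (2026). Central limit theorems and network-free inference for heterogeneous spatial autoregressions on sparse graphons. arXiv:2610.40630.

\L uczak, M. and C. McDiarmid (2001). Bisecting sparse random graphs. {\em Random Structures Algorithms} 18.

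Lunde, R. (2026). Sharp rates for the asymptotic independence of subsamples under network dependence. arXiv:2612.49079.

Lyons, R. and O. Schramm (1999). Indistinguishability of percolation clusters. {\em Ann. Probab.} 27.

McDiarmid, C. and F. Skerman (2021). Modularity and partially observed graphs. arXiv:2112.13190.

\endgroup
\end{document}
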